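\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mct}{\mathcal{M}^{ct}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Embedded components of the Torelli fiber product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F_g$ be the fiber product of the Torelli map $\Mct_g\to\A_g$ with itself. Drakengren determined the local ring of $\F_4$ at a general nonreduced point and asked for the scheme structure of $\F_g$ in general. We answer this question. Using the expansion of the period matrix as a sum over walks in the dual graph, we:
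\begin{itemize}
\item Write the ideal of $\F_g$, at every point and in every genus, as a finite intersection of explicit ideals
\item List all embedded components of $\F_g$
\item Show that $\F_4$ has exactly three embedded components, of dimensions $8$, $7$ and $4$
\end{itemize}
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Torelli fiber product}
The ground field is $\C$, and $g\geq2$. Let $t\colon\Mct_g\to\A_g$ send a stable curve of compact type to its principally polarized Jacobian. The \textit{Torelli fiber product}
$$\F_g=\Mct_g\times_{\A_g}\Mct_g$$
is the stack of triples $(C,C',\alpha)$, where $\alpha\colon J(C)\to J(C')$ is a polarized isomorphism. The self-intersection $t^*t_*[\Mct_g]$ is computed on $\F_g$, and nilpotents can contribute to it.

In \cite{Dr1}, Drakengren stratifies $\F_g$ and finds its irreducible components. The same paper proves the following result, with the help of a numerical evaluation of contour integrals.

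\begin{theorem}[{\cite[Theorem 1.2]{Dr1}}]\label{old}
Let $C$ be a general union of two curves of genus $2$, and let $\alpha$ act on the two factors of $J(C)$ by opposite signs. The completed local ring of $\F_4$ at $(C,C,\alpha)$ is $\C[[x_1,\dots,x_8,p,q,s]]/(s^2,sp,sq)$.
\end{theorem}

Question 1 of \cite{Dr1} asks for the nonreduced structure of $\F_g$ in general. We determine the ideal of $\F_g$ at an arbitrary point in Theorem \ref{local}. Its global consequence is the following description.

\subsection{The associated subvarieties}
The \textit{associated subvarieties} of $\F_g$ are its irreducible components and its embedded components. They are all built from the following curves.

\begin{definition}\label{block}
A \textit{block} is a curve $D$, either stable of compact type or smooth of genus $1$, whose irreducible components are partitioned into \textit{atoms} of three kinds:
\begin{itemize}
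\item A \textbf{signed atom} is one component, together with a sign $+$ or $-$.
\item A \textbf{hyperelliptic atom} is one component, of genus $h\geq1$ and containing $n$ nodes of $D$, where $h+n\geq4$. It must have an involution with rational quotient which fixes these nodes.
\item A \textbf{quartet} is a pair of rational components which meet, each containing exactly three nodes of $D$.
\end{itemize}
We require that signed atoms which meet have opposite signs, and that every elliptic tail of $D$ meets a quartet.
\end{definition}

Take blocks $D_1,\dots,D_r$ of total genus $g$. Glue them along a tree, at general points of prescribed components, to obtain a curve $C$. Glue them independently along a second tree to obtain $C'$. We impose one condition: \textit{two blocks of genus $1$ are never glued to each other in both $C$ and $C'$.} Both Jacobians equal $\prod J(D_i)$. Let $\alpha$ act by the given sign on each signed atom and by the identity on each hyperelliptic atom. If we fix the discrete data and vary the blocks and the gluing points, the triples $(C,C',\alpha)$ sweep out an irreducible locus. We call its closure a \textit{block locus}.

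\begin{theorem}\label{main}
For every $g\geq2$, the associated subvarieties of $\F_g$ are exactly the block loci. Those in which every block is a single signed atom are the irreducible components. All the others are embedded components, and their union is the nonreduced locus of $\F_g$.
\end{theorem}

Theorem \ref{old} is the first case of the next statement, whose proof needs no numerical input.

\begin{corollary}\label{rings}
Let $Z$ be a block locus in which all atoms are signed and have genus at least $2$, and let $r$ be the total number of nodes of its blocks. The completed local ring of $\F_g$ at a general point of $Z$ is
$$\frac{\C[[x_1,\dots,x_{\dim Z},\,p_1,q_1,s_1,\dots,p_r,q_r,s_r]]}{(s_i^2,\ s_ip_i,\ s_iq_i)_{1\leq i\leq r}}.$$
In particular, the $(\lfloor g/2\rfloor-1)$-th power of the nilradical of $\F_g$ is nonzero.
\end{corollary}

\subsection{The fiber product in genus $4$}

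\begin{corollary}\label{four}
The stack $\F_g$ is reduced if and only if $g\leq3$. The stack $\F_4$ has exactly three embedded components. Their general points are triples $(C,C,\alpha)$ where:
\begin{enumerate}[label=(\roman*)]
\item $C$ and $\alpha$ are as in Theorem \ref{old} (dimension $8$),
\item $C$ is smooth and hyperelliptic, and $\alpha=\mathrm{id}$ (dimension $7$),
\item $C$ is a quartet with four elliptic tails, and $\alpha=\mathrm{id}$ (dimension $4$).
\end{enumerate}
\end{corollary}

The loci $Z_5,Z_6$ of \cite{Dr1} are exchanged by relabelling the two components of $C$, and together they form (i).

These three components display the three sources of nilpotents in every genus. In (i), the sign of a smoothing parameter can be reversed to first order without changing the Jacobian. In (ii), the periods only see the products $y_iy_j$ of the coordinates normal to the hyperelliptic locus, and $y_1y_2'-y_2y_1'$ is a nonzero nilpotent modulo the equations $y_iy_j=y_i'y_j'$. In (iii), the periods see the smoothing parameter $s$ of the middle node essentially through $s^2$ and $s^3$, and the nilpotent is a multiple of $s(s-s')$.

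\subsection{Related work}
Over smooth curves, the local equations of $\F_g$ follow from the theorem of Oort and Steenbrink \cite{OS}. They appear in \cite[Section 5]{Dr1}, and the component (ii) is implicit in them. Ricolfi \cite{Ric} describes the fiber of $t$ over a hyperelliptic Jacobian.

The fiber product of $t$ with $\A_{g_1}\times\dots\times\A_{g_k}\to\A_g$ is reduced. This was proved by Canning, Oprea and Pandharipande \cite{COP} for $\A_1\times\A_{g-1}$ and by Drakengren \cite{Dr2} in general, and is applied in \cite{CDF}. The proof in \cite{Dr2} shows that an off-diagonal period is divisible by the product of the smoothing parameters along a path. That observation is our starting point. The expansion of the periods which we use goes back to Yamada \cite{Y} and to Hu and Norton \cite{HN}.

\subsection{Outline of the paper}
\begin{itemize}
\item Section \ref{secper} contains the expansion of the period matrix and a Torelli theorem for smooth pointed curves.
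\item In Section \ref{seccomb} we study the relations between monomials in the smoothing parameters of $C$ and $C'$.
\item In Section \ref{secsame} we treat the case where $C$ and $C'$ have the same dual graph.
\item In Section \ref{secgen} we reduce to that case and prove the results above.
\end{itemize}

\section{The period map near a curve of compact type}\label{secper}

\subsection{Local equations}
Fix a triple $(C,C',\alpha)$, with dual graphs $T,T'$. A prime always refers to $C'$. By \cite[Corollary 3.23]{CG}, $\alpha$ identifies the sets of vertices of positive genus of $T$ and $T'$. We call this set $V$, and call the other vertices \textit{rational}. For $v\in V$, the restriction of $\alpha$ to $J(C_v)$ is induced up to sign by an isomorphism $C_v\to C'_v$ \cite[Theorem 12.1]{Mi}.

We also allow disconnected curves, whose connected components are stable of compact type or smooth of genus $1$. The latter are deformed as elliptic curves. All tensor products over $\C$ are completed.

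A half-edge $h$ at $v$ gives a point $p_h\in C_v$. Let $\cO_v$ be the universal deformation ring of the pointed curve $C_v$, and choose local coordinates $z_h$ at the $p_h$ in the universal family. Plumbing each edge $e=\{h,\bar h\}$ by $z_hz_{\bar h}=-s_e$ identifies the universal deformation ring $\cO_C$ with $(\bigotimes_v\cO_v)[[s_e]]$.

For $v\in V$, choose a general symplectic basis $\mathsf A_a,\mathsf B_a$ of $H_1(C_v,\C)$ and transport it to $C'_v$ by $\alpha$. We say that the \textit{index} $a$ lies at $v$. Let $\omega_a$ be the normalized holomorphic differentials. On any $C_v$, let $\beta$ be the symmetric bidifferential with a double pole of biresidue $1$ on the diagonal and vanishing $\mathsf A$-periods \cite{Fay}. We expand
\begin{gather*}
\omega_a=\sum_{i\geq1}\omega^i_{ah}z_h^{i-1}dz_h,\qquad \beta(\,\cdot\,,z_h)=\sum_{i\geq1}\beta^i_h\,z_h^{i-1}dz_h,\\
\beta^i_h=\delta_{hk}\,i\,z_h^{-i-1}dz_h+\sum_{j\geq1}\beta^{ij}_{hk}z_k^{j-1}dz_k\quad\text{near }p_k.
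\end{gather*}
The $\mathsf B_a$-period of $\beta^i_h$ is $2\pi\sqrt{-1}\,\omega^i_{ah}$.

The coefficients $\omega^1_{ah}$, and $\beta^{11}_{hk}$ for $h\neq k$, are units for both $C$ and $C'$. In genus $0$ this holds because $\beta=dz\,dw/(z-w)^2$. In positive genus it holds because the basis is general: the canonical system has no base points, and varying the $\mathsf A$-cycles adds to $\beta$ an arbitrary symmetric combination of the $\omega_a\otimes\omega_b$.

Let $\tau$ be the period matrix of the plumbed curve divided by $2\pi\sqrt{-1}$, and let $\tau^0$ be its value at $s=0$. The completed local ring of (an \'etale chart of) $\F_g$ is
$$\cO=\Lambda/(\tau_{ab}-\tau'_{ab})_{a,b},\qquad\Lambda=\cO_C\otimes\cO_{C'}.$$

\subsection{Expansion of the period matrix}
A \textit{walk} from $a$ to $b$ is a sequence of consecutive oriented edges $e_j=(h_j,\bar h_j)$, $1\leq j\leq r$, from the vertex of $a$ to the vertex of $b$. Here $r\geq1$ and backtracking is allowed. Put $\kappa_n(s)=-(-s)^n/n$.

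\begin{lemma}[cf.\ \cite{Y,HN}]\label{walk}
Summing over walks from $a$ to $b$ and over $n_1,\dots,n_r\geq1$, we have
$$\tau_{ab}=\tau^0_{ab}+\sum\omega^{n_1}_{ah_1}\,\kappa_{n_1}(s_{e_1})\,\beta^{n_1n_2}_{\bar h_1h_2}\,\kappa_{n_2}(s_{e_2})\cdots\kappa_{n_r}(s_{e_r})\,\omega^{n_r}_{b\bar h_r}.$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the $a$-th normalized differential of the plumbed curve, and let $c^n_h$ be its coefficient of $z_h^{n-1}dz_h$. The necks are separating, so $\Omega$ has no residues on them. The gluing shows that its polar part at $p_h$ is $-\sum_{n\geq1}(-s_e)^nc^n_{\bar h}z_h^{-n-1}dz_h$. Hence on $C_v$,
$$\Omega=\omega_a|_{C_v}+\sum_{h\text{ at }v}\ \sum_{n\geq1}\kappa_n(s_e)\,c^n_{\bar h}\,\beta^n_h,$$
since the difference is holomorphic with vanishing $\mathsf A$-periods. Solve for the $c^n_h$ by iteration and integrate over $\mathsf B_b$.
\end{proof}

We write $[vw]$ for the path between two vertices (or indices), and $s_\gamma=\prod_{e\in\gamma}s_e$ for a path $\gamma$. If $a,b$ lie at distinct vertices of the same tree, Lemma \ref{walk} gives
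$$\tau_{ab}=s_{[ab]}u_{ab},\qquad u_{ab}|_{s=0}=\omega^1_{ah_1}\beta^{11}_{\bar h_1h_2}\cdots\omega^1_{b\bar h_r},$$
where the product is taken along $[ab]$. Thus $u_{ab}$ is a unit. If $a,b$ lie at the same vertex, we set $u_{ab}=1$.

Let $h$ be a half-edge at $v$. Consider the differentials $\omega_a$ for $a$ at $v$, and $\beta^1_k$ for $k\neq h$ at $v$. Expand each as $\eta=(\eta^1+\eta^2z_h+\cdots)dz_h$. Let $\cW_h\subset\cO_v$ be the set of differences of two of the ratios $\eta^2/\eta^1$.

A \textit{fork} consists of a path $\gamma=[vw]$ and indices $a,b,c,d$ such that the paths $[av]$, $[bv]$, $\gamma$, $[wc]$, $[wd]$ are pairwise edge-disjoint. Its \textit{cross ratio} is $\rho=u_{ac}u_{bd}/(u_{ad}u_{bc})$.

\begin{lemma}\label{cross}
Let $\gamma$ be a path of length $r\geq1$ with outermost half-edges $h$ and $k$. For any $W\in\cW_h$ and $\tilde W\in\cW_k$ there is a fork on $\gamma$ with
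$$\rho=1+s_\gamma\Bigl((-\tfrac12)^r\,W\tilde W\prod_xD_x+\text{terms in the ideal }(s_e)_e\Bigr).$$
Here $x$ runs over the interior vertices of $\gamma$, and $D_x=(\beta^{11}\beta^{22}-\beta^{12}\beta^{21})/(\beta^{11})^2$ is evaluated at the two half-edges of $\gamma$ at $x$.
\end{lemma}

\begin{proof}
An index $a$ determines a differential on $C_v$: it is $\omega_a$ if $a$ lies at $v$, and $\beta^1_l$ if $a$ lies beyond the half-edge $l$. Every branch at $v$ contains a vertex of $V$. We can therefore choose $a,b$ giving the two differentials which define $W$, and $c,d$ giving those which define $\tilde W$.

Let $e\in\gamma$. Modulo $s_e$, only walks crossing $e$ once and with $n=1$ contribute to $U=\left(\begin{smallmatrix}u_{ac}&u_{ad}\\u_{bc}&u_{bd}\end{smallmatrix}\right)$, so $U$ has rank $1$. Hence $s_\gamma$ divides $\det U$. Now work modulo $s_e^2$ for $e\in\gamma$ and modulo $s_e$ for $e\notin\gamma$. Only the direct walks contribute, with $n\leq2$ on $\gamma$ and $n=1$ elsewhere. Up to scaling its rows and columns, $U$ is then a product of $2\times2$ matrices: the matrix of the coefficients $\eta^i$ at either end, $\mathrm{diag}(1,-s_e/2)$ for each edge of $\gamma$, and $(\beta^{ij})$ for each interior vertex. Take determinants and divide by $u_{ad}u_{bc}$.
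\end{proof}

\subsection{A Torelli theorem for pointed curves}
Call $v$ \textit{symmetric} if $v\in V$ and $C_v$ has an involution with rational quotient fixing all the $p_h$. The involution acts on $\cO_v$, so we can speak of even and odd functions. If $v$ has valence $n(v)$, then $\cO_v$ has $g(v)+n(v)-2$ odd coordinates, except that an isolated vertex of genus $1$ has none. At a symmetric vertex we choose the $z_h$ to be odd. Then
\begin{equation}\label{parity}
\tau^0_{ab}\text{ is even},\qquad\omega^i_{ah}\text{ has parity }i+1,\qquad\beta^{ij}_{hk}\text{ has parity }i+j.
\end{equation}

\begin{lemma}\label{wronsk}
Let $h$ be a half-edge at $v$. If $v$ is not symmetric, then $\cW_h$ contains a unit. If $v$ is symmetric, then $\cW_h$ generates the odd functions as a module over the even functions, and $\beta^{22}_{hk}$ is a unit for $k\neq h$.
\end{lemma}

\begin{proof}
Let $S$ be a nonzero Artin quotient of $\cO_v/(\cW_h)$. Over $S$, all the ratios $\eta^2/\eta^1$ have a common value $c$. The differential $\beta^2_h-c\beta^1_h$ then has no periods and vanishes at $p_k$ for $k\neq h$. It is thus the differential of a function whose only pole is a double pole at $p_h$. This function defines a double cover of $\mathbb P^1_S$ ramified at all the marked points. This is impossible in genus $0$, where there are at least three of them. So $v$ is symmetric and its involution extends over $S$, which means that the odd functions vanish in $S$.

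For symmetric $v$, the elements of $\cW_h$ are odd by (\ref{parity}), and the statement about generation follows on taking odd parts. At the closed point $c=0$, so $\beta^2_h$ is the differential of the double cover. Its zero at $p_k$ is simple, so $\beta^{22}_{hk}$ is a unit.
\end{proof}

In particular, $D_x$ in Lemma \ref{cross} is an even unit when $x$ is symmetric.

Let $\Pi_v\subset\cO_v$ consist of the following functions, where the half-edges are distinct:
$$\tau^0_{ab},\quad\frac{\omega^1_{ah}}{\omega^1_{bh}},\quad\frac{\beta^{11}_{hk}}{\omega^1_{ah}\omega^1_{ak}}\quad\text{if }v\in V,\qquad\qquad\frac{\beta^{11}_{hk}\beta^{11}_{lm}}{\beta^{11}_{hm}\beta^{11}_{lk}}\quad\text{if }v\notin V.$$
They are unchanged by a change of the $z_h$ or of the sign of the homology basis.

\begin{proposition}\label{pointed}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose that $T=T'$ and that $\Pi_v$ and $\Pi_v'$ have the same values at the closed points. Then there is an isomorphism of pointed curves $C_v\to C_v'$ inducing $\pm\alpha$ on $J(C_v)$.
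\item The complete subring generated by $\Pi_v$ is $\cO_v$ if $v$ is not symmetric, and is the ring of even functions if $v$ is symmetric.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be the quotient of $\cO_v$ by the functions $f-f(0)$ for $f\in\Pi_v$. For (ii) it suffices to show that $Q=\C$ in the first case, and that all even functions become constant in $Q$ in the second.

\textbf{Genus $0$.} For every cross ratio $\lambda$ of four marked points, $\Pi_v$ contains $\lambda^2$ and $(1-\lambda)^2$. These determine $\lambda$, which proves both parts.

\textbf{Genus $1$.} The function $\tau^0$ fixes the curve, and the others fix the values $\wp(p_h-p_k)$. In (i), every pair $h,k$ therefore satisfies $p_h-p_h'=p_k-p_k'$ or $p_h+p_h'=p_k+p_k'$. If the union of two equivalence relations is the total relation, then one of them is total. This gives (i).

Let $\zeta_h$ be the displacement of $p_h$, with $\zeta_h=0$ for one $h$. In $Q$ we have $(\zeta_h-\zeta_k)^2=0$ if $p_h-p_k$ is $2$-torsion, and $\zeta_h=\zeta_k$ otherwise. If $v$ is not symmetric, the pairs of the second kind form a connected graph, so $Q=\C$. If $v$ is symmetric, all pairs are of the first kind, so all products $\zeta_h\zeta_k$ vanish.

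\textbf{Genus $g(v)\geq2$.} We use the theorem of Oort and Steenbrink \cite{OS}: the periods generate the deformation ring of an unpointed curve if it is not hyperelliptic, and the even subring if it is. If $C_v$ is not hyperelliptic, both parts follow because the canonical map is an embedding.

Let $C_v$ be hyperelliptic, with double cover $x\colon C_v\to\mathbb P^1$. In (i), the canonical map gives $p'_h\in\{p_h,\bar p_h\}$. The trace of $\beta$ is the bidifferential of $\mathbb P^1$, so $\phi(p,q)=\beta(p,q)/(\omega_a(p)\omega_a(q))$ satisfies
$$\phi(p,q)-\phi(p,\bar q)=\frac{dx(p)\,dx(q)}{(x(p)-x(q))^2\,\omega_a(p)\,\omega_a(q)}.$$
This is nonzero unless $p$ or $q$ is a Weierstrass point. Hence we cannot have both $p_h'=p_h\neq\bar p_h$ and $p_k'=\bar p_k\neq p_k$, which gives (i).

Suppose that some $p_h$ is not a Weierstrass point. By Rauch's formula \cite[Chapter 3]{Fay2}, a Schiffer variation at $q$ changes $\omega_a$ by a fixed nonzero multiple of $\omega_a(q)\beta(q,\cdot)$. In the cotangent space $H^0(2K+p_h)$ of $\M_{g(v),1}$, the differentials of the $\tau^0_{ab}$ and $\omega^1_{ah}/\omega^1_{bh}$ therefore span the $\omega_a\omega_b$ and $\beta^1_h\cdot H^0(K-p_h)$. These two spaces have dimensions $2g(v)-1$ and $g(v)-1$. They meet trivially, since otherwise $\beta^1_h$ would be anti-invariant and have a pole at $\bar p_h$. So they span the cotangent space, and $(C_v,p_h)$ is constant over $Q$. For $k\neq h$, Lemma \ref{wronsk} applied to $(C_v,p_h,p_k)$ shows that one of the functions $\omega_a/\omega_b$, $\beta^1_h/\omega_b$ is unramified at $p_k$. Thus $Q=\C$.

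Finally, let $v$ be symmetric. As odd coordinates we take $y_1,\dots,y_{g(v)-2}$ for the unpointed curve and displacements $\zeta_h$ of the $p_h$. By \cite{OS}, they generate the maximal ideal $\mathfrak n$ of $Q$, and $y_iy_j=0$ in $Q$. Fix $b$ and $h$. Modulo the $y_iy_j$, the quadratic part of the even function $\omega^1_{ah}/\omega^1_{bh}$ has the form $\zeta_hl_a(y)+c_a\zeta_h^2$. The derivatives of these functions with respect to $\zeta_h$ generate the ideal $(\cW_h)$ of the curve $(C_v,p_h)$. By Lemma \ref{wronsk}, the $g(v)-1$ linear forms $l_a(y)+2c_a\zeta_h$ with $a\neq b$ are independent. Hence $\zeta_hy_i$ and $\zeta_h^2$ lie in $\mathfrak n^3$. The coefficient of $\zeta_h\zeta_k$ in $\beta^{11}_{hk}/(\omega^1_{bh}\omega^1_{bk})$ is nonzero because $\beta^{22}_{hk}$ is a unit. So $\zeta_h\zeta_k\in\mathfrak n^3$ as well, and $\mathfrak n^2=0$.
\end{proof}

\section{Combinatorics of the smoothing parameters}\label{seccomb}

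A \textit{monomial} means a monomial in the $s_e$ and $s_e'$. A \textit{move} replaces a factor $s_{[vw]}$ by $s'_{[vw]}$, or conversely, where $v,w\in V$. We write $\mu\sim\nu$, and call $\mu,\nu$ \textit{equivalent}, if they are related by moves. Equivalent monomials agree in $\cO$ up to a unit.

\subsection{Equal trees}
Let $T=T'$ be a tree in which all vertices outside $V$ have valence at least $3$. The \textit{weight} $\m=(m_e)$ of a monomial records its total degree in each pair $s_e,s'_e$. The monomial is \textit{full} if all $m_e\geq1$. Its \textit{parity} at a vertex $x\notin V$ is its total degree modulo $2$ in the $s_e'$ for $e$ adjacent to $x$.

\begin{lemma}\label{color}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Full monomials with the same weight and the same parities are equivalent.
\item For $v,w\in V$, every full monomial is equivalent to a multiple of $s_{[vw]}$.
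\end{enumerate}
\end{lemma}

\begin{proof}
Each factor of a monomial lies on an edge and has a color, primed or unprimed. We claim that a factor on an edge oriented towards $x$ can be \textit{extended}: after moves beyond $x$, some path which continues from $x$ to $V$ carries factors of the same color. This is trivial if $x\in V$. Otherwise, choose factors on two further edges at $x$ and extend them by induction. If one has the required color, we are done. If neither has, their extensions form a path of one color, and a move recolors it.

At a vertex of $V$ we can therefore recolor any one adjacent factor. At $x\notin V$ we can recolor any two adjacent factors on distinct edges. In both cases the only other changes occur beyond the edges involved. For two factors of the same color, extend both and make a move. For opposite colors, extend a factor on a third edge, recolor it together with each of the two in turn, and undo its extension.

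Root $T$ at a vertex of $V$, and distinguish one outgoing edge at each $x\notin V$. Work outwards from the root. At a vertex of $V$, make all outgoing factors unprimed. At $x\notin V$, first use another outgoing edge to make the factors on the distinguished edge unprimed. Then use one factor on the distinguished edge to make those on the other outgoing edges unprimed. The result has at most one primed factor on each distinguished edge and none elsewhere. It is determined by the weight and the parities, which proves (i).

For (ii), root $T$ at $v$. Every $x\notin V$ has an outgoing edge outside $[vw]$. Working outwards, we use these edges to give a multiple of $s_{[vw]}$ of the given weight any prescribed parities. Now apply (i).
\end{proof}

\subsection{Arbitrary trees}
Let $T,T'$ be the dual trees of $C,C'$. A pair $P=(E,E')$ of sets of edges of $T$ and $T'$ is \textit{balanced} if for all $v,w\in V$ we have $[vw]\subset E$ in $T$ exactly when $[vw]\subset E'$ in $T'$. It then partitions $V$ into \textit{classes}. An intersection of balanced pairs is balanced, so every monomial has a \textit{closure}, the smallest balanced pair containing its support. Moves preserve the closure.

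For $I\subset V$, let $H(I)\subset T$ and $H'(I)\subset T'$ be the subtrees spanned by $I$. Call $I$ \textit{good} if erasing the bivalent vertices outside $I$ turns both into the same $I$-labelled tree $\Phi_I$. An edge $\varphi$ of $\Phi_I$ then gives paths in $T$ and $T'$, with monomials $s_\varphi$ and $s'_\varphi$. A \textit{cover} of $I$ is a product over all $\varphi$ of either $s_\varphi$ or $s'_\varphi$. Lemma \ref{color}(ii) for $\Phi_I$ gives the following, and its primed version.
\begin{enumerate}
\item[($*$)] For any path $\gamma$ in $\Phi_I$, every cover is equivalent to a cover which uses $s_\varphi$ for all $\varphi\in\gamma$.
\end{enumerate}

A balanced pair $P$ is \textit{good} if its classes are good. Its edges outside the subtrees spanned by the classes are called \textit{loose}, and $\ell_P$ denotes the product of their variables. For good $P$ we have:
\begin{enumerate}
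\item[($**$)] A monomial supported in $P$ has closure $P$ if and only if it is divisible by $\ell_P$ and by a cover of each class.
\end{enumerate}
The condition is sufficient by ($*$). It is necessary because $P$ remains balanced if we remove a loose edge, or one edge from each of the two paths given by some $\varphi$.

\begin{proposition}\label{good}
If the equivalence class of a monomial $\mu$ is finite, then its closure is good.
\end{proposition}

\begin{proof}
We use induction on the largest degree in the equivalence class. Note that divisors of $\mu$ have finite equivalence classes too. If no move applies to $\mu$, its support is balanced and the classes are singletons. Otherwise, since two-element sets are good, we can write $\mu\sim\chi\nu$ where $\chi$ is a cover of a good set $I$ with $|I|\geq2$. Take $I$ maximal. By induction the closure $(E,E')$ of $\nu$ is good.

Suppose that some $j\in V\setminus I$ lies in $H(I)$ or is joined to it by a path in $E$. Let $x\in H(I)$ and $x'\in H'(I)$ be the vertices nearest to $j$. By ($*$) and ($**$), $\nu$ is equivalent to a multiple of $s_{[xj]}$. Hence $\chi s_{[xj]}$ has a finite equivalence class. Each of $x,x'$ lies in a \textit{cell} of $\Phi_I$, meaning a vertex or an open edge.

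\textbf{Case 1: the cells differ.} Choose $i\in I$ such that the segment from $i$ to the cell of $x'$ contains the cell of $x$. Let $\gamma$ be the shortest path in $\Phi_I$ which starts at $i$ and contains the cell of $x$. By ($*$), $\chi$ is equivalent to a cover $\chi_0s_\gamma$. The move along $[ij]$ gives
$$\chi s_{[xj]}\ \sim\ (\chi_0s'_\gamma)\,s'_{[x'j]}\cdot\frac{s_\gamma}{s_{[ix]}}\cdot\frac{s'_{[ix']}}{s'_\gamma}.$$
Both fractions are monomials. The first is not $1$ if the cell of $x$ is an edge, and the second is not $1$ if it is a vertex. The same argument applies to every cover, and with $T,T'$ exchanged. Repeating it gives equivalent monomials of unbounded degree, a contradiction.

\textbf{Case 2: $j$ lies in exactly one of $H(I)$, $H'(I)$.} Say $j\in H(I)$, so that $j$ lies on a path $[ik]$ of $T$ with $i,k\in I$. Then
$$\chi\sim\chi_0s_{[ij]}s_{[jk]}\sim\chi_0s'_{[ij]}s'_{[jk]},$$
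which is a proper multiple of the cover $\chi_0s'_{[ik]}$. Repeating this gives the same contradiction.

In the remaining case $I\cup\{j\}$ is good with cover $\chi s_{[xj]}$, contrary to maximality. So no such $j$ exists, and the same holds in $T'$. The pair $(E\cup H(I),E'\cup H'(I))$ is therefore balanced. Its classes are $I$ and the classes of $(E,E')$ disjoint from $I$, so it is good. By ($*$) it is the closure of $\mu$.
\end{proof}

\section{Curves with the same dual graph}\label{secsame}

In this section $T=T'$ is a forest. Write $\Lambda=\Lambda_0[[s_e,s'_e]]$. Let $N\subset\Lambda$ be the ideal generated by the full monomials. Let $R\subset N$ be generated by the elements $\mu(\tau_{ab}-\tau'_{ab})$, where $a,b$ lie in the same tree and $\mu s_{[ab]}$ is a full monomial. We will embed $N/R$ in a product of explicit $\cO$-algebras.

Let $\m$ be a weight with all $m_e\geq1$, and let $\Lambda_\m$ be the free $\Lambda_0$-module on the monomials of weight $\m$. Consider the elements of $R$ all of whose terms have weight $\geq\m$ in every coordinate. Their parts of weight $\m$ form a submodule $R_\m\subset\Lambda_\m$.

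\subsection{Relations from loops of moves}
For a fork, put
$$\nu_1=s_{[av]}s_{[bv]}s_\gamma s_{[wc]}s'_{[wd]},\qquad\nu_2=s_{[av]}s_{[bv]}s_\gamma^2s_{[wc]}s_{[wd]}.$$

\begin{lemma}\label{loops}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $b$ lies at a vertex of $[ac]$, then $f=u_{ac}/(u_{ab}u_{bc})$ satisfies $(f-f')N\subset R$.
\item For any fork, $\mu(\rho-\rho')\in R$ for every full multiple $\mu$ of $\nu_1$ or $\nu_2$.
\item If $\gamma$ contains a vertex of $V$ or has length $0$, then $(\rho-\rho')N\subset R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu s_{[ab]}$ is full, it is congruent to $(u'_{ab}/u_{ab})\mu s'_{[ab]}$ modulo $R$. So equivalent full monomials have the same annihilator in $N/R$, and each loop of moves gives an element of this annihilator.

For (i), Lemma \ref{color}(ii) reduces us to multiples of $s_{[ac]}$. Move $[ac]$ to the primed side, and move $[ab]$ and $[bc]$ back. For (ii), starting from $\nu_1$, move $[ac]$, $[ad]$, $[bd]$, $[bc]$ alternately to the primed and the unprimed side. Starting from $\nu_2$, move $[ac]$ and $[bd]$, and move $[ad]$ and $[bc]$ back.

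If an index $i$ lies on $\gamma$, we can write $\rho$ as the cross ratio of four functions of the form $u_{ac}/(u_{ai}u_{ic})$, so (iii) follows from (i). If $\gamma$ is a single rational vertex, then $\nu_1$ and $\nu_2$ have opposite parities there. Every other rational vertex has an edge which leads away from $\gamma$ and lies outside the fork, so its parity can be prescribed freely. By Lemma \ref{color}(i), every full monomial is equivalent to a multiple of $\nu_1$ or $\nu_2$.
\end{proof}

Every function in $\Pi_v$ is the value at $s=0$ of some $\tau_{ab}$ with $a,b$ at $v$, or of a function in (i) or (iii). Therefore
\begin{equation}\label{first}
(f-f')\Lambda_\m\subset R_\m\quad\text{for all }f\in\Pi_v,
\end{equation}
and $N=R$ if one of these differences is a unit. Call $(C,C',\alpha)$ \textit{matched} if for every vertex there is an isomorphism of pointed curves $C_v\to C'_v$ inducing $\pm\alpha$ on $J(C_v)$. By Proposition \ref{pointed}(i),
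\begin{equation}\label{unmatched}
N=R\quad\text{unless }(C,C',\alpha)\text{ is matched}.
\end{equation}

For the rest of the section we assume that the triple is matched. We identify $C'$ with $C$ and use the same coordinates for both. Then $\alpha$ acts on $J(C_v)$ by a sign $\epsilon_v$. Composing with the involution if necessary, we take $\epsilon_v=1$ when $v$ is symmetric.

Let $G_v=(\cO_v\otimes\cO_v)/(f-f')_{f\in\Pi_v}$. If $v$ is rational, we also adjoin to $G_v$ a \textit{variable} $\epsilon_v$ with $\epsilon_v^2=1$. By Proposition \ref{pointed}(ii), every function equals its primed copy in $G_v$ if $v$ is not symmetric. If $v$ is symmetric, the relations say exactly that this holds for the even functions. Put $G=\bigotimes_vG_v$, and define a $\Lambda_0$-linear map
$$\theta\colon\Lambda_\m\to G\quad\text{by substituting}\quad s_e=1,\quad s'_e=\epsilon_v\epsilon_w\quad\text{for }e=[vw].$$

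A \textit{cluster} of $\m$ is a connected component of the graph formed by all vertices and the edges with $m_e\geq2$. It is \textit{exceptional} if it consists of two trivalent rational vertices $v,w$ joined by an edge with $m_e=2$. For a subtree $K$, put $G_K=\bigotimes_{v\in K}G_v$. For a cluster $K$, define $J_K\subset G_K$ as follows. If $K$ is exceptional, $J_K$ is the line spanned by $\epsilon_v-\epsilon_w$. Otherwise, $J_K$ is the ideal generated by the elements
\begin{equation}\label{second}
W\tilde W-\epsilon_v\epsilon_wW'\tilde W',
\end{equation}
where $[vw]\subset K$ is a path of positive length whose interior vertices are symmetric, and $W,\tilde W$ are as in Lemma \ref{cross}.

\begin{lemma}\label{upper}
We have $\ker\theta\subset R_\m$, and $\theta(R_\m)$ contains $J_K\otimes\bigotimes_{v\notin K}G_v$ for every cluster $K$.
\end{lemma}

\begin{proof}
By (\ref{parity}), $u'_{ab}=\epsilon_v\epsilon_wu_{ab}$ holds in $G$ at $s=s'=0$, where $a,b$ lie at $v,w$. So the elements $\mu(s_{[vw]}-\epsilon_v\epsilon_ws'_{[vw]})$ of weight $\m$, for $v,w\in V$, lie in $R_\m\cap\ker\theta$. So do the elements in (\ref{first}). By Lemma \ref{color}(i), the quotient of $\Lambda_\m$ by all of these is generated by monomials with distinct parities. Up to sign, $\theta$ sends those to distinct products of the variables $\epsilon_x$, which are linearly independent over $\Lambda_0/(f-f')$. This proves the first claim.

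Let $\gamma=[vw]$ be as in (\ref{second}), and let $\mu$ be a monomial such that $\mu s_\gamma$ has weight $\m$. Then $\mu$ is full. Suppose that $\mu(\rho-\rho')\in R$. The $D_x$ in Lemma \ref{cross} are even units, so $\theta(R_\m)$ contains $\theta(\mu)$ times (\ref{second}). If $\gamma$ contains a vertex of $V$, Lemma \ref{loops}(iii) allows every $\mu$. As in the proof of Lemma \ref{color}(ii), all parities occur, so we obtain the whole ideal generated by (\ref{second}).

Otherwise $\gamma$ is an edge $e$ between rational vertices. By Lemma \ref{wronsk} we can take $W,\tilde W$ to be units, and (\ref{second}) becomes a unit times $1-\epsilon_v\epsilon_w$. Let $\mu$ be a multiple of $\nu_1$ or $\nu_2$. Its parities away from $v,w$ can be prescribed freely, as in Lemma \ref{loops}. From $\nu_1$ we obtain $\epsilon_w(1-\epsilon_v\epsilon_w)=\epsilon_w-\epsilon_v$, which settles the exceptional case. In the other cases we must also obtain $1-\epsilon_v\epsilon_w$. If $m_e\geq3$, use $\nu_2$. If $m_e=2$, then $\mu/\nu_1$ has a factor on an edge other than $e$ at $v$ or $w$, and we change its color.
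\end{proof}

\subsection{Families in the fiber product}
A \textit{decoration} $\delta$ is a partition of the vertices of $T$ into subtrees $K$, again called \textit{atoms}, each given one of the three types below. For each half-edge $h$ leaving $K$, we introduce $\sigma_h$ and $\sigma'_h$. We write $y_i$ for the odd coordinates at the symmetric vertices of $K$.

\begin{itemize}
\item \textbf{Sign $\epsilon=\pm1$.} This type is allowed if $\epsilon_v=\epsilon$ for all nonsymmetric $v\in K\cap V$. Let $\bar G_K\cong\bigotimes_{v\in K}\cO_v$ be the quotient of $G_K$ by $y'_i=\epsilon y_i$ and by $\epsilon_v=\epsilon$ for rational $v$.
\item \textbf{Hyperelliptic.} This type is allowed if all vertices of $K$ are symmetric and there are at least two $y_i$. Let $\bar G_K$ be the quotient of $G_K$ by $y_iy_j=y_i'y_j'$ for all $i,j$, and by $(y,y')^3$.
\end{itemize}
For these two types, put
$$S_K=\bar G_K[[s_e:e\subset K]][\sigma_h]/(\sigma_h^2),$$
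with $s'_e=\epsilon_v\epsilon_ws_e$ for $e=[vw]$ and $\sigma'_h=\epsilon_v\sigma_h$ for $h$ at $v$.
\begin{itemize}
\item \textbf{Quartet.} This type is allowed if $K$ consists of two trivalent rational vertices. Let $s$ be the parameter of its edge. Label the other half-edges $1,2$ at one vertex and $3,4$ at the other. Let $B_{ij}(s)$ be the sum of the contributions in Lemma \ref{walk} of all passages through $K$ which enter at $i$ and leave at $j$, with $n=1$ at both. Put
$$S_K=\frac{\C[s,s',\sigma_i,\sigma'_i]}{(s,s')^3+\sum_i(\sigma_i,\sigma'_i)^2+\bigl(\sigma_i\sigma_jB_{ij}(s)-\sigma'_i\sigma'_jB_{ij}(s')\bigr)_{i\neq j}}.$$
\end{itemize}
Let $S_\delta=\bigotimes_KS_K$. We make it a $\Lambda$-algebra by setting $s_e=\sigma_h\sigma_{\bar h}$ and $s'_e=\sigma'_h\sigma'_{\bar h}$ on the edges between atoms.

\begin{lemma}\label{family}
The map $\Lambda\to S_\delta$ factors through $\cO$.
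\end{lemma}

\begin{proof}
We have $\tau^0=\tau'^0$ in $G$. A term of Lemma \ref{walk} vanishes in $S_\delta$ unless it crosses each edge between atoms at most once and with $n=1$. The sum thus factors into contributions of atoms, where we include the $\sigma_h$ at entry and exit. For a quartet, the primed and unprimed contributions agree by definition. In an atom of sign $\epsilon$, (\ref{parity}) gives
$$\epsilon_v^i\,\omega'^i_{ah}=\epsilon^{i+1}\omega^i_{ah},\qquad\epsilon_v^{i+j}\,\beta'^{ij}_{hk}=\epsilon^{i+j}\beta^{ij}_{hk}.$$
The powers of $\epsilon_v$ on the left are those supplied by $s'$ and $\sigma'$. The total power of $\epsilon$ is even, since each crossing of an inner edge contributes $2n$ and each of the two ends contributes $1$. In a hyperelliptic atom, the same count shows that each term is even under $y\mapsto-y$. It therefore equals its primed copy.
\end{proof}

\begin{lemma}\label{quartet}
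For a quartet, $\sigma_1\sigma_2\sigma_3\sigma_4\,s(s-s')$ is nonzero in $S_K$.
\end{lemma}

\begin{proof}
After rescaling $s$ and the $\sigma_i$ by units, we have $B_{12}=B_{34}=1$, and $B_{ij}=s+O(s^2)$ for $i\in\{1,2\}$, $j\in\{3,4\}$. Consider the summand of $S_K$ of degree $1$ in each pair $\sigma_i,\sigma'_i$ and of even total degree in the $\sigma'_i$. As a module over $\C[s,s']/(s,s')^3$, it is generated by $X=\sigma_1\sigma_2\sigma_3\sigma_4$ and by the four products $Y_{ij}$ which are primed exactly at $i\in\{1,2\}$ and $j\in\{3,4\}$. It has eight relations,
$$B_{ij}(s)X=B_{ij}(s')Y_{ij},\qquad B_{kl}(s)Y_{ij}=B_{kl}(s')X,$$
where $\{k,l\}$ is the complement of $\{i,j\}$. Define a linear form which is $1$ on $s^2X$, $s'^2X$ and $ss'Y_{ij}$, and is $0$ on the other quadratic terms. It kills the products of the relations with $s$ and $s'$. Each of $sY_{ij}$ and $s'Y_{ij}$ occurs in exactly one relation, so we can choose its values on these to kill the eight relations as well. It takes the value $1$ on $s(s-s')X$.
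\end{proof}

\subsection{Completeness of the relations}

\begin{proposition}\label{inject}
The map $N/R\to\prod_\delta S_\delta$ is injective.
\end{proposition}

\begin{proof}
Let $f\in N$ map to zero, and let $\m$ be a weight of least total degree occurring in $f$. We show that the part $f_\m$ lies in $R_\m$. We can then remove $f_\m$ by subtracting an element of $R$, at the cost of terms of higher degree. Since $R$ is closed, repeating this gives $f\in R$.

Consider the decorations whose atoms are the clusters of $\m$. In $S_\delta$, take the coefficient of $\prod s_e^{m_e}$, where $e$ runs over the inner edges of the atoms other than quartets. Only weights $\leq\m$ contribute to it, so only $f_\m$ does. On $\Lambda_\m$, these coefficients together form the map $(\bigotimes_K\psi_K)\circ\theta$, where $\psi_K$ has one component for each type allowed on $K$. For the first two types, the component is the quotient map $G_K\to\bar G_K$. For a quartet, it sends $\epsilon_v^i\epsilon_w^j$ to a monomial of top degree in $S_K$ with parities $i,j$. This is well defined by Lemma \ref{color}(i). We use the quartet type only for exceptional clusters.

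The kernel of $\bigotimes_K\psi_K$ is the sum of the subspaces $\ker\psi_K\otimes\bigotimes_{v\notin K}G_v$. By Lemma \ref{upper}, it remains to show that $\ker\psi_K\subset J_K$.

\textbf{Case 1: $K$ is exceptional.} The common kernel of the two signed types is spanned by $1-\epsilon_v\epsilon_w$ and $\epsilon_v-\epsilon_w$. Their images in the quartet ring have even and odd degree in the $\sigma'_i$ respectively, and the first image is nonzero by Lemma \ref{quartet}.

\textbf{Case 2: $K$ is not exceptional and has a nonsymmetric vertex.} The ring $G_K$ is a product indexed by the values $\pm1$ of the variables $\epsilon_v$. Work in one factor, modulo $J_K$. In (\ref{second}), let $v$ be nonsymmetric and take $W=W'$ to be a unit. We obtain $\tilde W=\epsilon_v\epsilon_w\tilde W'$. By Lemma \ref{wronsk}, this gives $\epsilon_w=\epsilon_v$ if $w$ is nonsymmetric, and $y'_i=\epsilon_vy_i$ at $w$ if $w$ is symmetric. A factor therefore survives only if $\epsilon_v$ has a constant value $\epsilon$ on the nonsymmetric vertices, and then all the equations of the type with sign $\epsilon$ hold in it.

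\textbf{Case 3: all vertices of $K$ are symmetric.} By Lemma \ref{wronsk}, the quotient $G_K/J_K$ is a power series ring over $\C[[y,y']]/(y_iy_j-y'_iy'_j)$. If there is at most one $y_i$, this ring is reduced and the two signs detect all its elements. In general, grade it by the degree in $y,y'$. The hyperelliptic type detects degrees at most $2$. In degree at least $3$, a product of the $y_i,y'_i$ depends only on its indices and on the parity of its number of primes, by Lemma \ref{color}(i) for a star. These degrees are thus detected by $y'=y$ and $y'=-y$.
\end{proof}

\section{The scheme structure of the fiber product}\label{secgen}

\subsection{The local ideal}
We return to an arbitrary point $(C,C',\alpha)$ of $\F_g$. For a balanced pair $P=(E,E')$, let $\Lambda_P$ be the quotient of $\Lambda$ by the smoothing parameters of the edges outside $P$. Let $N_P\subset\Lambda_P$ be generated by the monomials with closure $P$. Let $R_P\subset N_P$ be generated by the elements $\mu(\tau_{ab}-\tau'_{ab})$ for which $\mu s_{[ab]}$ has closure $P$. Put $M_P=N_P/R_P$.

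Suppose that $P$ is good. Cut $C$ at the nodes outside $E$, discard the pieces of genus $0$, forget the cutting points and stabilize. Call the resulting curve $C_P$, and define $C'_P$ in the same way. Both have the dual graph $\Phi=\bigsqcup_I\Phi_I$, where $I$ runs over the classes. Let $\Lambda_\Phi,N_\Phi,R_\Phi$ be the objects of Section \ref{secsame} for $(C_P,C'_P,\alpha)$. We call $P$ \textit{matched} if it is good and this triple is matched. The choices in Section \ref{secsame} are made once for each class.

Performing the construction in families gives a map $\Lambda_\Phi\to\Lambda_P$. It is composed of projections and of the forgetful maps $\overline\M_{h,n+1}\to\overline\M_{h,n}$, so it is flat with geometrically reduced fibers. It preserves $\tau$ and $\tau'$, and sends the smoothing parameters of an edge $\varphi$ to $s_\varphi$ and $s'_\varphi$, up to units.

\begin{theorem}\label{local}
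The ideal of $\F_g$ at $(C,C',\alpha)$ is
$$(\tau_{ab}-\tau'_{ab})_{a,b}=\bigcap_{P,\delta}\ker\bigl(\Lambda\to\Lambda_P\otimes_{\Lambda_\Phi}S_\delta\bigr),$$
where $P$ runs over the matched pairs and $\delta$ over the decorations of $\Phi$.

Moreover, every ordering $P_1,P_2,\dots$ of the balanced pairs which refines inclusion gives a decreasing filtration of $\cO$ with successive quotients $M_{P_1},M_{P_2},\dots$. We have $M_P\cong\Lambda_P\otimes_{\Lambda_\Phi}N_\Phi/R_\Phi$ if $P$ is matched, and $M_P=0$ otherwise.
\end{theorem}

\begin{proof}
If $P$ is not good, Proposition \ref{good} shows that each monomial generator of $M_P$ equals, up to units, monomials of arbitrarily large degree in $N_P$. So $M_P=0$ by Krull's intersection theorem.

Let $P$ be good. Removing a loose edge gives a good pair with the same $\Phi$. Hence the quotient of $\Lambda_P$ by the variable of a loose edge is also flat over $\Lambda_\Phi$. It follows that $\ell_P$ is a nonzerodivisor on $\Lambda_P\otimes_{\Lambda_\Phi}S$ for every $\Lambda_\Phi$-module $S$. By ($**$) we have $N_P=\ell_PN_\Phi\Lambda_P$ and $R_P\supset\ell_PR_\Phi\Lambda_P$. Multiplication by $\ell_P$ thus maps $\Lambda_P\otimes_{\Lambda_\Phi}N_\Phi/R_\Phi$ onto $M_P$. If $P$ is not matched, then $M_P=0$ by (\ref{unmatched}). If $P$ is matched, the composition
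$$\Lambda_P\otimes_{\Lambda_\Phi}N_\Phi/R_\Phi\xrightarrow{\ \ell_P\ }M_P\longrightarrow\prod_\delta\Lambda_P\otimes_{\Lambda_\Phi}S_\delta$$
is injective by Proposition \ref{inject} and flatness. So the first map is an isomorphism and the second is injective.

Let $F^j\subset\cO$ be the ideal generated by the monomials whose closure is $P_i$ for some $i\geq j$. There is a surjection $M_{P_j}\to F^j/F^{j+1}$. If $P_j$ is matched, Lemma \ref{family} gives a map $\cO\to\prod_\delta\Lambda_{P_j}\otimes_{\Lambda_\Phi}S_\delta$. It kills $F^{j+1}$, and its composition with this surjection is the injection above. Hence $F^j/F^{j+1}\cong M_{P_j}$, and an element of $\cO$ killed by all these maps lies in every $F^j$ and is zero.
\end{proof}

\subsection{The associated subvarieties}
The ring $S_\delta$ is a power series ring over an Artin local ring, and $\Lambda_\Phi$ surjects onto its reduction. As a $\Lambda_\Phi$-module, it therefore has a single associated prime $\fp_\delta$.

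On the zero locus of $\fp_\delta$, the nodes between atoms and the nodes inside quartets persist. Inside an atom of sign $\epsilon$, take the identity at all vertices, except that we take the involution at the symmetric vertices when $\epsilon=-1$. These maps glue to an isomorphism of the two plumbed pointed curves, under which $\alpha$ becomes $\epsilon$. Such an atom thus deforms to a general smooth pointed curve with sign $\epsilon$.

For a hyperelliptic atom of total genus $h$ with $n$ outgoing edges, the locus $y=0$ is the fixed locus of the involution on its deformation space. The atom deforms to a general smooth double cover of $\mathbb P^1$ ramified at the $n$ points. The number of its odd coordinates is $h+n-2$, so $h+n\geq4$.

\begin{proof}[Proof of Theorem \ref{main}]
The associated primes of $\cO$ are the branches at $(C,C',\alpha)$ of the associated subvarieties of $\F_g$. We use the following fact \cite[Theorem 23.2]{Mat}. If $A\to B$ is a flat map of Noetherian rings, the associated primes of $B\otimes_AM$ are those of the rings $B/\fp B$, where $\fp$ is associated to $M$.

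\textbf{Step 1: every associated subvariety is a block locus.} We may omit $(P,\delta)$ from Theorem \ref{local} if its map factors through the map of another such datum. This happens in four situations.
\begin{enumerate}[label=(\alph*)]
\item Two adjacent signed atoms have the same sign. Merge them. The ring of the new decoration maps to $S_\delta$ by $s_e\mapsto\sigma_h\sigma_{\bar h}$.
\item A leaf of genus $1$ is an atom by itself and is adjacent to an atom which is not a quartet. The leaf is symmetric and has no odd coordinates, so we can merge it into that atom in the same way.
\item One of the pieces into which $P$ cuts $C$ or $C'$ has genus $0$. Add to $P$ one edge leaving this piece. This does not change $\Phi$.
\item Two classes $\{v\}$, $\{w\}$ have genus $1$, and their pieces meet in both $C$ and $C'$. Add the two connecting edges to $P$, and make the new class $\{v,w\}$ a signed atom. The old ring is the quotient of the new one by the two added parameters.
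\end{enumerate}
Each operation enlarges $P$, or keeps $P$ and lowers the number of atoms. So $\cO$ embeds in the product of the rings $\Lambda_P\otimes_{\Lambda_\Phi}S_\delta$ for which none of (a)--(d) occurs.

The associated primes of such a ring are the generic points of the fiber of $\mathrm{Spec}\,\Lambda_P$ over $\fp_\delta$. Since (a) and (b) do not occur, the curve at $\fp_\delta$ is a disjoint union of general blocks. Since (c) does not occur, a generic point of the fiber is obtained by gluing these blocks in two ways at independent general points. Since (d) does not occur, the condition on blocks of genus $1$ holds.

\textbf{Step 2: every block locus $Z$ is associated.} Let $(C,C',\alpha)$ be a general point of $Z$. The nodes of the blocks form a matched pair $P$, and the atoms give a decoration $\delta$ of $\Phi$. The ring $\Lambda_P$ is a power series ring over $\Lambda_\Phi$, and $\fp_\delta\Lambda_P$ defines a branch of $Z$.

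No pair strictly containing $P$ is matched. Otherwise two blocks would be glued to each other in both $C$ and $C'$, at points which differ by automorphisms of the blocks. The points are general and independent, so both blocks would have genus $1$, which is excluded. Order the balanced pairs so that those containing $P$ come last. Theorem \ref{local} then shows that $M_P$ is a submodule of $\cO$. It remains to show that $\fp_\delta$ is associated to $N_\Phi/R_\Phi$.

Since the point is general, a signed atom is symmetric only if it is an elliptic tail of its block or is a whole block. So a signed atom adjacent in $\Phi$ to a signed or hyperelliptic atom is not symmetric. Let $f\in N_\Phi$ be the product of the following factors:
\begin{enumerate}[label=(\arabic*)]
\item $s_e(s_e-s'_e)$ for the inner edge of each quartet,
\item $y_1y'_2-y_2y'_1$ for two odd coordinates of each hyperelliptic atom,
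\item $s_e-s'_e$ for each edge between two signed atoms,
\item $s_e$ for each remaining edge.
\end{enumerate}
In $S_\delta$, the factors (3) equal $2\sigma_h\sigma_{\bar h}$. By Lemma \ref{quartet}, the image of $f$ is a tensor product of nonzero elements, so it is nonzero.

Let $\tilde\delta$ be any decoration for which $f$ is nonzero in $S_{\tilde\delta}$. A factor (1) vanishes on an edge between atoms and on an inner edge of a signed atom. So the quartets of $\delta$ are quartets of $\tilde\delta$. A factor (2) vanishes in a signed atom, and a product of two of them vanishes in a hyperelliptic atom. So the hyperelliptic atoms of $\delta$ lie in distinct hyperelliptic atoms of $\tilde\delta$. Their other neighbors are not symmetric, so they are themselves atoms of $\tilde\delta$. An edge in (3) has nonsymmetric ends, so it does not lie in a hyperelliptic atom, and its factor would vanish if it lay in a signed atom.

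Thus all atoms of $\tilde\delta$ other than quartets are single vertices, and $\fp_{\tilde\delta}=\fp_\delta$. By Proposition \ref{inject}, the nonzero submodule of $N_\Phi/R_\Phi$ generated by $f$ embeds in a product of modules whose only associated prime is $\fp_\delta$. Hence $\fp_\delta$ is associated to it.

\textbf{Step 3: components and reducedness.} By \cite[Section 2.5]{Dr1}, the irreducible components are the block loci in which every block is a single signed atom. At a general point of one of these, the components of $C$ are general curves of positive genus, the nodes of $C$ and $C'$ are in independent general position, and no two components of genus $1$ meet in both curves. Any other kind of block violates one of these conditions. So the other block loci are embedded.

At a point outside the embedded components, every $(P,\delta)$ retained in Step 1 has a single signed atom in each tree of $\Phi$. Then $S_\delta$ is a power series ring and $\Lambda_P\otimes_{\Lambda_\Phi}S_\delta$ is reduced. Hence $\cO$ is reduced.
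\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{rings}]
Let $E_0$ be the set of nodes of the blocks. The gluing points are general, so the matched pairs are the $(E,E)$ with $E\subset E_0$. Vertices joined by an edge of $E$ are nonsymmetric and have opposite signs. So in every decoration, all atoms are signed single vertices.

Choose each $z_h$ to depend only on $(C_v,p_h)$, so that the plumbing coordinates are compatible with forgetting points. For $e\in E_0$, let $p_e,q_e$ be the differences between the positions of the node in $C$ and in $C'$, on its two branches. The following equations hold in every ring of Theorem \ref{local}: the unpointed curves $C_v$ and $C'_v$ have the same moduli, the smoothing parameters outside $E_0$ vanish, and $s'_e=-s_e$ for $e\in E_0$. Modulo these equations, the ideal of $\F_g$ is
$$\bigcap_{E\subset E_0}\Bigl(\sum_{e\in E_0\setminus E}(s_e)+\sum_{e\in E}(s_e^2,p_e,q_e)\Bigr)=\sum_{e\in E_0}(s_e^2,\ s_ep_e,\ s_eq_e).$$
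The remaining variables are coordinates on $Z$. For the last assertion, take one block with $\lfloor g/2\rfloor$ components and note that $\prod_es_e\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
Let $D$ be a block of genus at most $4$ which is not a single signed atom. If $D$ is smooth, it is a hyperelliptic atom and has genus $4$. If $D$ contains a quartet, the four branches at the quartet have positive genus, so they are elliptic tails. Otherwise all leaves of the dual graph have genus at least $2$, so $D$ is a union of two curves of genus $2$. These have $h+n=3$, so they are signed, with opposite signs.

In each case $D$ has genus $4$. Theorem \ref{main} now shows that $\F_g$ is reduced for $g\leq3$, and gives the three embedded components for $g=4$. For every $g\geq4$, the hyperelliptic locus is an embedded component.
\end{proof}

\end{document}
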